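\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lot}{\text{l.t.}}

\begin{document}

\title[Bernstein-Szeg\H{o} Polynomials via Leading Terms]
{A Short Proof of the Explicit Formula for the Bernstein-Szeg\H{o}
Polynomials of a Root System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the explicit formula, the orthogonality
relations and the norm formula of van Diejen, de la Maza and
Ryom-Hansen for the Bernstein-Szeg\H{o} polynomials associated with
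root systems. Each summand of the explicit formula is written as a
product of binomials, from which its leading term is read off. This
replaces both the expansion in Weyl characters and the convex geometry
of saturated sets of weights used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Among the orthogonal polynomials attached to a root system, the Weyl
characters and Macdonald's Hall-Littlewood polynomials
\cite{mac:spherical,mac:orthogonal} stand out because a single sum over
the Weyl group expresses them in closed form. Van Diejen, de la Maza and
Ryom-Hansen \cite{dmr} showed that such a formula persists, away from
the walls of the dominant cone, for a family of rational weight
functions of arbitrary degree. The aim of this paper is to give a
simpler proof of their result.

The method can already be seen in one variable, where the result is
classical \cite{sze:orthogonal}. Take
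$t_1,\ldots,t_M\in(-1,1)\setminus\{0\}$ and put
\begin{equation*}
c(x)=\prod_{m=1}^M(1+t_me^{-2ix}),\qquad \delta(x)=e^{ix}-e^{-ix}.
\end{equation*}
The Bernstein-Szeg\H{o} polynomials $p_\ell(x)=e^{i\ell x}+\cdots$ are
the even trigonometric polynomials orthogonal on $(0,\pi)$ for the
weight $|\delta(x)/c(x)|^2$. For $\ell\geq M-1$ they satisfy
\begin{equation}\label{rank1}
\mathcal{N}_\ell\,\delta(x)\,p_\ell(x)
=c(x)e^{i(\ell+1)x}-c(-x)e^{-i(\ell+1)x},
\end{equation}
with $\mathcal{N}_{M-1}=1-t_1\cdots t_M$ and $\mathcal{N}_\ell=1$ for
$\ell\geq M$. Both the threshold and the constant are explained by the
factorization
\begin{equation}\label{rank1f}
c(x)e^{i(\ell+1)x}=e^{i(\ell+1-M)x}\prod_{m=1}^M(e^{ix}+t_me^{-ix}).
\end{equation}
The reflection $x\mapsto-x$ preserves the top frequency of each binomial
and merely changes its leading coefficient from $1$ to $t_m$. Hence the
exponential in front decides which term of Eq.~\eqref{rank1} dominates,
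and the two terms tie exactly when $\ell=M-1$.

We show that the same observation settles the case of an arbitrary
reduced root system. The proof in Ref.~\cite{dmr}, the only one of the
full result that we know of, multiplies out the $c$-function and
converts the resulting terms into Weyl characters. It must then bound
their highest weights and find all terms that attain the bound. This
takes four lemmas and three propositions on saturated sets and convex
hulls of Weyl orbits \cite[Sec.~5]{dmr}, which rest on
\cite[Prop.~11.3]{kac:infinite} and on an argument credited there to
W.~Soergel. Earlier partial results were obtained by combinatorial
analysis, in Ref.~\cite{rui:factorized} for type $A$ and in
Ref.~\cite{die:asymptotic} for reduced root systems; for type $BC$ see
\cite[Sec.~5]{die:hyperoctahedral}. Here the product is never multiplied
out. One identity, Eq.~\eqref{key} below, yields the triangularity and
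the leading coefficient together.

The remaining ingredients are known. The plan of combining triangularity
with a constant term computation is that of \cite[\S 10]{mac:orthogonal}
and \cite{dmr}. The evaluation of the leading coefficient as a product
is Macdonald's \cite{mac:poincare}. We include the proofs of both steps.
The symmetry behind Eq.~\eqref{key} also has precedents: Macdonald
exploits that the Weyl group permutes the vectors
$\frac12\sum_{\alpha>0}\pm\alpha$
\cite[Eqs.~(5.13)--(5.15)]{mac:orthogonal}, and a weighted version for
polytopes is \cite[Lemma~5.4]{dmr}. The shifted weight $\tilde\lambda$
below comes from Ref.~\cite{dmr} as well, and comparing leading terms is
a familiar device for Hall-Littlewood sums. The simplification consists
in applying this symmetry to the factors of the $c$-function rather than
to the exponents in its expansion.

Section~\ref{sec2} recalls the three theorems of Ref.~\cite{dmr}.
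Section~\ref{sec3} proves them with the normalization constant written
as a sum, and Section~\ref{sec4} turns this sum into a product.

\begin{note}
Only textbook facts about root systems
\cite{bou:groupes,hum:introduction} are taken for granted. Those that go
beyond the basic definitions are listed at the start of
Section~\ref{sec3}.
\end{note}

\section{The Bernstein-Szeg\H{o} polynomials of a root system}\label{sec2}
Let $\R$ be an irreducible reduced crystallographic root system that
spans a Euclidean space $(\mathbf{E},\langle\cdot,\cdot\rangle)$. Fix
positive roots $\R_+$ with simple roots $\alpha_1,\ldots,\alpha_n$, and
set $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. We write
$\mathcal{P}$ for the weight lattice, $\mathcal{P}_+$ for the dominant
weights, $\mathcal{Q}^\vee$ for the coroot lattice, $W$ for the Weyl
group, $W_\mu$ for the stabilizer of $\mu$, and $(-1)^w$ for $\det w$.
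For $\mu,\nu\in\mathbf{E}$, the relation $\nu\preceq\mu$ means that
$\mu-\nu$ is a nonnegative integral combination of positive roots.

Let $e^\mu$ be the function
$\mathbf{x}\mapsto e^{i\langle\mu,\mathbf{x}\rangle}$ on $\mathbf{E}$,
so that $w(e^\mu)=e^{w\mu}$. The $e^\mu$ with $\mu\in\mathcal{P}$ span
the algebra of trigonometric polynomials on the torus
$\mathbb{T}=\mathbf{E}/(2\pi\mathcal{Q}^\vee)$, and they are orthonormal
for its normalized Haar measure. The orbit sums
\begin{equation*}
m_\lambda=\sum_{\mu\in W\lambda}e^\mu,\qquad\lambda\in\mathcal{P}_+,
\end{equation*}
form a basis of the $W$-invariant subalgebra.

Split $\R$ into its short roots $\R^{(s)}$ and long roots $\R^{(l)}$,
counting every root as short if there is only one length. Choose
integers $M^{(s)},M^{(l)}\geq0$ and parameters $t^{(s)}_m$
($1\leq m\leq M^{(s)}$) and $t^{(l)}_m$ ($1\leq m\leq M^{(l)}$) in
$(-1,1)\setminus\{0\}$. With empty products equal to $1$, put
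\begin{equation*}
\bt_s=-t_1^{(s)}\cdots t^{(s)}_{M^{(s)}},\qquad
\bt_l=-t_1^{(l)}\cdots t^{(l)}_{M^{(l)}}.
\end{equation*}
For $\alpha\in\R$ we let $M_\alpha$, $t_{\alpha,m}$ and $\bt_\alpha$
stand for the data belonging to the length of $\alpha$. Define
\begin{equation}\label{cdelta}
c_\alpha(z)=\prod_{m=1}^{M_\alpha}(1+t_{\alpha,m}z),\quad
C=\prod_{\alpha\in\R_+}c_\alpha(e^{-\alpha}),\quad
\delta=\prod_{\alpha\in\R_+}(e^{\alpha/2}-e^{-\alpha/2}).
\end{equation}
Integration against the normalized Haar measure gives the inner product
\begin{equation}\label{ip}
\langle f,g\rangle_\Delta
=\frac{1}{|W|}\int_{\mathbb{T}}f\,\overline{g}\,\Delta,\qquad
\Delta=\frac{|\delta|^2}{|C|^2}
=\prod_{\alpha\in\R}\frac{1-e^\alpha}{c_\alpha(e^\alpha)}.
\end{equation}

\begin{definition}
For $\lambda\in\mathcal{P}_+$, the \emph{monic Bernstein-Szeg\H{o}
polynomial} $p_\lambda$ is the unique element of $m_\lambda+V_\lambda$
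orthogonal to $V_\lambda$, where
\begin{equation*}
V_\lambda=\operatorname{Span}_{\mathbb{C}}
\{m_\mu\mid\mu\in\mathcal{P}_+,\ \mu\prec\lambda\}.
\end{equation*}
\end{definition}

\begin{definition}
A weight $\lambda\in\mathcal{P}_+$ is \emph{sufficiently deep} if
$\langle\lambda,\alpha^\vee\rangle\geq M_\alpha-1$ for all
$\alpha\in\R_+$.
\end{definition}

The formulas involve the vectors
\begin{equation}\label{shift}
\rho=\frac12\sum_{\alpha\in\R_+}\alpha,\qquad
\rho_M=\frac12\sum_{\alpha\in\R_+}M_\alpha\alpha,\qquad
\tilde\lambda=\lambda+\rho-\rho_M,
\end{equation}
and the numbers
$\bt^{\hgt(\alpha)}=\bt_s^{\hgt_s(\alpha)}\bt_l^{\hgt_l(\alpha)}$, where
\begin{equation}\label{heights}
\hgt_s(\alpha)=\frac12\sum_{\beta\in\R_+\cap\R^{(s)}}
\langle\alpha,\beta^\vee\rangle,\qquad
\hgt_l(\alpha)=\frac12\sum_{\beta\in\R_+\cap\R^{(l)}}
\langle\alpha,\beta^\vee\rangle.
\end{equation}
The following statements are Theorems 2.1--2.3 of Ref.~\cite{dmr}.

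\begin{theorem}[Explicit Formula]\label{form:thm}
If $\lambda\in\mathcal{P}_+$ is sufficiently deep, then
$p_\lambda=\mathcal{N}_\lambda^{-1}P_\lambda$, where
\begin{subequations}
\begin{equation}\label{P}
P_\lambda=\frac1\delta\sum_{w\in W}(-1)^w\,w(e^{\lambda+\rho}C)
\end{equation}
and
\begin{equation}\label{N}
\mathcal{N}_\lambda=
\prod_{\substack{\alpha\in\R_+\\
\langle\tilde\lambda,\alpha^\vee\rangle=0}}
\frac{1-\bt_\alpha\bt^{\hgt(\alpha)}}{1-\bt^{\hgt(\alpha)}}.
\end{equation}
\end{subequations}
\end{theorem}

\begin{theorem}[Orthogonality]\label{orth:thm}
If $\lambda,\mu\in\mathcal{P}_+$ are distinct and at least one of them
is sufficiently deep, then $\langle p_\lambda,p_\mu\rangle_\Delta=0$.
\end{theorem}

\begin{theorem}[Norm Formula]\label{norm:thm}
If $\lambda\in\mathcal{P}_+$ is sufficiently deep, then
$\langle p_\lambda,p_\lambda\rangle_\Delta=\mathcal{N}_\lambda^{-1}$.
\end{theorem}

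The Weyl characters arise when all $M_\alpha=0$, and the Hall-Littlewood
polynomials when all $M_\alpha=1$. The proof below covers these cases
along with the others.

\section{Triangularity and Biorthogonality}\label{sec3}
Let $r_j$ be the reflection in $\alpha_j$. For $w\in W$ put
\begin{equation*}
\bS_w=\{\alpha\in\R_+\mid w^{-1}\alpha\notin\R_+\},\qquad
\bt_w=\prod_{\alpha\in\bS_w}\bt_\alpha.
\end{equation*}
We use three standard facts, valid for every reduced root system.
\begin{itemize}
\item[(a)] The reflection $r_j$ permutes $\R_+\setminus\{\alpha_j\}$.
One has $(-1)^w=(-1)^{|\bS_w|}$, and $\bS_w$ contains a simple root
unless $w=1$ \cite[Secs.~10.2, 10.3]{hum:introduction}.
\item[(b)] If $\mu\in\mathcal{P}_+$, then $w\mu\preceq\mu$ for all
$w\in W$, and $W_\mu$ is generated by the $r_j$ that fix $\mu$
\cite[Secs.~10.3, 13.2]{hum:introduction}.
\item[(c)] One has $w\delta=(-1)^w\delta$ for all $w\in W$, and every
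trigonometric polynomial with this property is divisible by $\delta$
\cite[Ch.~VI, \S3.3]{bou:groupes}.
\end{itemize}
By (a), $r_j\rho=\rho-\alpha_j$ and
$r_j\rho_M=\rho_M-M_{\alpha_j}\alpha_j$. Therefore
\begin{equation}\label{simple}
\langle\tilde\lambda,\alpha_j^\vee\rangle
=\langle\lambda,\alpha_j^\vee\rangle+1-M_{\alpha_j},
\end{equation}
so $\tilde\lambda\in\mathcal{P}_+$ whenever $\lambda$ is sufficiently
deep.

The first proposition is purely algebraic. For later use we allow in it
any reduced root system, possibly reducible, and any polynomials
$c_\alpha$ of the form \eqref{cdelta} with $c_{w\alpha}=c_\alpha$ for
$w\in W$. As before, $\bt_\alpha=-\prod_m t_{\alpha,m}$.

\begin{proposition}[Leading Term]\label{lead:prp}
If $\lambda$ and $\tilde\lambda$ lie in $\mathcal{P}_+$, then
\begin{equation*}
P_\lambda\in K_\lambda m_\lambda+V_\lambda,\qquad\text{where}\quad
K_\lambda=\sum_{w\in W_{\tilde\lambda}}\bt_w.
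\end{equation*}
\end{proposition}

\begin{proof}
Write $f=ae^\mu+\lot$ (lower terms) if $f-ae^\mu$ is a finite linear
combination of exponentials $e^\nu$ with $\nu\prec\mu$; here $a=0$ is
allowed. Relations of this kind can be multiplied. For $\alpha\in\R$ let
\begin{equation*}
f_\alpha=e^{M_\alpha\alpha/2}c_\alpha(e^{-\alpha})
=\prod_{m=1}^{M_\alpha}(e^{\alpha/2}+t_{\alpha,m}e^{-\alpha/2}).
\end{equation*}
As in Eq.~\eqref{rank1f}, we have
$e^{\lambda+\rho}C=e^{\tilde\lambda}\prod_{\alpha\in\R_+}f_\alpha$.
Moreover $wf_\alpha=f_{w\alpha}$, and for $\alpha\in\R_+$
\begin{equation*}
f_\alpha=e^{M_\alpha\alpha/2}+\lot,\qquad
-f_{-\alpha}=\bt_\alpha e^{M_\alpha\alpha/2}+\lot
\end{equation*}
The set $w\R_+$ arises from $\R_+$ by changing the signs of the roots in
$\bS_w$. Hence
\begin{equation}\label{key}
\begin{split}
(-1)^w\,w(e^{\lambda+\rho}C)
&=e^{w\tilde\lambda}\prod_{\alpha\in\R_+\setminus\bS_w}f_\alpha
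\prod_{\alpha\in\bS_w}(-f_{-\alpha})\\
&=\bt_w\,e^{w\tilde\lambda+\rho_M}+\lot
\end{split}
\end{equation}
By (b), $w\tilde\lambda+\rho_M\preceq\tilde\lambda+\rho_M=\lambda+\rho$,
with equality exactly for $w\in W_{\tilde\lambda}$. Summing over $W$
gives
\begin{equation}\label{sum}
\delta P_\lambda=K_\lambda e^{\lambda+\rho}+\lot
\end{equation}

It remains to divide by $\delta=e^\rho+\lot$ By (c), $P_\lambda$ is a
$W$-invariant trigonometric polynomial. If $\nu$ is maximal among its
exponents, then $e^{\nu+\rho}$ cannot cancel in $\delta P_\lambda$, so
$\nu\preceq\lambda$ by Eq.~\eqref{sum}. Since every exponent lies below
a maximal one, $P_\lambda=ae^\lambda+\lot$ for some $a$, and
Eq.~\eqref{sum} gives $a=K_\lambda$. The claim now follows from the
$W$-invariance.
\end{proof}

Note that, by (c), Eq.~\eqref{P} can also be written as
\begin{equation}\label{Gamma}
P_\lambda=\sum_{w\in W}w(e^\lambda\Gamma),\qquad
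\Gamma=\frac{e^\rho C}{\delta}
=\prod_{\alpha\in\R_+}\frac{c_\alpha(e^{-\alpha})}{1-e^{-\alpha}}.
\end{equation}
We now return to the setting of Section~\ref{sec2}. The second
proposition is the usual constant term computation (cf.\
\cite[\S10]{mac:orthogonal}, \cite[Prop.~5.1]{die:hyperoctahedral} and
\cite[Prop.~3.2]{dmr}).

\begin{proposition}[Biorthogonality]\label{bi:prp}
For $\lambda,\mu\in\mathcal{P}_+$ one has
$\langle m_\lambda,P_\lambda\rangle_\Delta=1$, and
$\langle m_\mu,P_\lambda\rangle_\Delta=0$ unless $\mu\succeq\lambda$.
\end{proposition}

\begin{proof}
Since $m_\mu$ and $\Delta=|\Gamma|^{-2}$ are $W$-invariant, the $|W|$
terms of Eq.~\eqref{Gamma} contribute equally to the inner product. Thus
\begin{equation*}
\langle m_\mu,P_\lambda\rangle_\Delta
=\int_{\mathbb{T}}m_\mu\,\overline{e^\lambda\Gamma}\,|\Gamma|^{-2}
=\int_{\mathbb{T}}e^{-\lambda}\,m_\mu\,\Gamma^{-1},
\end{equation*}
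which is the coefficient of $e^\lambda$ in the Fourier series of the
continuous function $m_\mu\Gamma^{-1}$. As $|t_{\alpha,m}|<1$, geometric
series give an absolutely convergent expansion
$\Gamma^{-1}=1+\sum_{\nu\prec0}b_\nu e^\nu$. By (b), the series of
$m_\mu\Gamma^{-1}$ therefore consists of $e^\mu$ and of terms with
exponents $\prec\mu$.
\end{proof}

Let $\lambda$ be sufficiently deep. The difference
$P_\lambda-K_\lambda p_\lambda$ lies in $V_\lambda$ by
Proposition~\ref{lead:prp} and is orthogonal to $V_\lambda$ by
Proposition~\ref{bi:prp}, so it vanishes. As $K_\lambda$ is real, it
follows that
\begin{equation*}
1=\langle m_\lambda,P_\lambda\rangle_\Delta
=K_\lambda\langle m_\lambda,p_\lambda\rangle_\Delta
=K_\lambda\langle p_\lambda,p_\lambda\rangle_\Delta.
\end{equation*}
Hence $K_\lambda>0$ and
\begin{equation}\label{result}
p_\lambda=K_\lambda^{-1}P_\lambda,\qquad
\langle p_\lambda,p_\lambda\rangle_\Delta=K_\lambda^{-1}.
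\end{equation}
Now take $\mu\in\mathcal{P}_+$ with $\mu\neq\lambda$. If
$\mu\succ\lambda$, then $p_\lambda\in V_\mu$, and $p_\mu$ is orthogonal
to $V_\mu$ by definition. Otherwise no monomial $m_\nu$ occurring in
$p_\mu$ has $\nu\succeq\lambda$, so
$\langle p_\mu,P_\lambda\rangle_\Delta=0$ by Proposition~\ref{bi:prp}.
In both cases $p_\lambda$ and $p_\mu$ are orthogonal, which proves
Theorem~\ref{orth:thm}.

\section{The Normalization Constant}\label{sec4}
In view of Eq.~\eqref{result}, Theorems~\ref{form:thm} and
\ref{norm:thm} reduce to the equality $K_\lambda=\mathcal{N}_\lambda$.
This is Macdonald's product formula for the Poincar\'e series of
$W_{\tilde\lambda}$ \cite[Theorem~(2.4)]{mac:poincare}, which
Ref.~\cite{dmr} quotes at this point (see also \cite{ste:poincare} for
equal parameters). Macdonald derives it by specializing the identity
\eqref{mac} below. Since that identity is a special case of
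Proposition~\ref{lead:prp}, we can give the whole argument.

\begin{proposition}[Product Formula]\label{prod:prp}
If $\lambda\in\mathcal{P}_+$ is sufficiently deep, then
$K_\lambda=\mathcal{N}_\lambda$.
\end{proposition}

\begin{proof}
Let $\R'$ be the set of roots orthogonal to $\tilde\lambda$, and put
$\R'_+=\R'\cap\R_+$ and $J=\{j\mid\alpha_j\in\R'\}$. As $\tilde\lambda$
is dominant, a positive root lies in $\R'$ precisely when it is a
combination of the $\alpha_j$ with $j\in J$. So $\R'$ is a reduced root
system in its span, with these simple roots, and by (b) its Weyl group
is $W_{\tilde\lambda}$. If $J$ is empty, then
$K_\lambda=\mathcal{N}_\lambda=1$; assume it is not. For
$w\in W_{\tilde\lambda}$ and $\alpha\in\bS_w$ we have
\begin{equation*}
0\leq\langle\tilde\lambda,\alpha\rangle
=\langle\tilde\lambda,w^{-1}\alpha\rangle\leq0 .
\end{equation*}
Thus $\bS_w\subset\R'$, and $\bt_w$ is the same whether computed in $\R$
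or in $\R'$.

Apply Proposition~\ref{lead:prp} to the root system $\R'$, the
polynomials $1-\bt_\alpha z$ and the weight $0$. These polynomials give
back the same numbers $\bt_\alpha$, and since they have degree one the
shifted weight is again $0$. There is no dominant weight $\mu\prec0$,
for it would satisfy $\langle\mu,\mu\rangle\leq0$. In the form
\eqref{Gamma}, the proposition therefore reads
\begin{equation}\label{mac}
\sum_{w\in W_{\tilde\lambda}}\prod_{\alpha\in\R'_+}
\frac{1-\bt_\alpha e^{-w\alpha}}{1-e^{-w\alpha}}
=\sum_{w\in W_{\tilde\lambda}}\bt_w=K_\lambda.
\end{equation}

This is an identity of rational functions in the independent variables
$e^{-\alpha_j}$, $j\in J$. We substitute
$e^{-\alpha_j}\mapsto\bt_{\alpha_j}$. When $\alpha=\alpha_j$, the terms
with $\beta\neq\alpha_j$ in Eq.~\eqref{heights} cancel under
$\beta\mapsto r_j\beta$, so $\bt^{\hgt(\alpha_j)}=\bt_{\alpha_j}$. The
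heights being linear, the substitution sends $e^{-\alpha}$ to
$\bt^{\hgt(\alpha)}$ for every $\alpha\in\R'$. For $j\in J$,
Eq.~\eqref{simple} gives $M_{\alpha_j}\geq1$ and hence
$0<|\bt_{\alpha_j}|<1$. Consequently $0<|\bt^{\hgt(\alpha)}|<1$ for
$\alpha\in\R'_+$, and no denominator in Eq.~\eqref{mac} vanishes.

If $w\neq1$, then by (a) there are $j\in J$ and $\alpha\in\R'_+$ with
$w\alpha=-\alpha_j$. The term of $w$ then contains the factor
$1-\bt_{\alpha_j}e^{\alpha_j}$, which becomes zero. Only the term of
$w=1$ survives, and it becomes the product \eqref{N}.
\end{proof}

This completes the proof of Theorems~\ref{form:thm}--\ref{norm:thm}.

\begin{remark}
The reality of the parameters was used only to ensure that the
polynomials $c_\alpha$ have real coefficients. The three theorems and
their proofs thus remain valid for complex parameters with
$0<|t_{\alpha,m}|<1$, provided that for each root length the nonreal
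ones occur in conjugate pairs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bou:groupes}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6},
Hermann, Paris, 1968.

\bibitem{die:asymptotic}
J.F.~van Diejen, \emph{Asymptotic analysis of (partially) orthogonal
polynomials associated with root systems}, Int. Math. Res. Not.
\textbf{2003}, no.~7, 387--410.

\bibitem{die:hyperoctahedral}
J.F.~van Diejen, \emph{Asymptotics of multivariate orthogonal
polynomials with hyperoctahedral symmetry}, arXiv:math/0412532.

\bibitem{dmr}
J.F.~van Diejen, A.C.~de la Maza, and S.~Ryom-Hansen,
\emph{Bernstein-Szeg\"o polynomials associated with root systems},
Bull. London Math. Soc. \textbf{39} (2007), 837--847; arXiv:0704.3650.

\bibitem{hum:introduction}
J.E.~Humphreys, \emph{Introduction to Lie Algebras and Representation
Theory}, Springer, New York, 1972.

\bibitem{kac:infinite}
V.G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge
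University Press, Cambridge, 1990.

\bibitem{mac:spherical}
I.G.~Macdonald, \emph{Spherical Functions on a Group of $p$-adic Type},
Publ. Ramanujan Inst., no.~2, Madras, 1971.

\bibitem{mac:poincare}
I.G.~Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math.
Ann. \textbf{199} (1972), 161--174.

\bibitem{mac:orthogonal}
I.G.~Macdonald, \emph{Orthogonal polynomials associated with root
systems}, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art.~B45a;
arXiv:math/0011046.

\bibitem{rui:factorized}
S.N.M.~Ruijsenaars, \emph{Factorized weight functions vs. factorized
scattering}, Comm. Math. Phys. \textbf{228} (2002), 467--494.

\bibitem{ste:poincare}
J.R.~Stembridge, \emph{On the Poincar\'e series and cardinalities of
finite reflection groups}, Proc. Amer. Math. Soc. \textbf{126} (1998),
3177--3181.

\bibitem{sze:orthogonal}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
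Mathematical Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
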